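\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Gs}{{\mathcal G}^s}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\qed}{\hfill$\square$\medskip}
\def\lr#1{\langle{#1}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf Weakly Stable Boundary Problems by Lyapunov Functions
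\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove local existence and uniqueness in Gevrey classes for quasilinear
hyperbolic mixed problems with noncharacteristic boundary. We assume only
that the characteristic roots are real and that the Lopatinski condition
holds in its weak form. If the frozen problems lose $\theta$ derivatives,
every Gevrey index $1<s\le(2+\theta)/(1+\theta)$ is allowed. This bound is
optimal for each integer $\theta$. In particular, the exact index for
symmetric systems with the uniform Lopatinski condition is $2$. As an
application, weakly stable multidimensional shock fronts exist for Gevrey
data. The proof uses Lyapunov's integral for the differential equation in
the normal variable and needs no information on multiplicities.
\end{abstract}

{\bf MSC Classification.} 35L50, 35L60, 35L67

{\bf Keywords.} Lopatinski condition, Gevrey classes, Lyapunov function,
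variable multiplicity, shock fronts.

\section{Introduction}

A hyperbolic boundary problem is called {\bf weakly stable} when it has the
right number of boundary conditions and its frozen problems have no
exponentially growing modes. Write $x=(x_0,\dots,x_{d-1})=(t,y)$ for the
tangential variables and $z\ge0$ for the normal one. We study the real system
\begin{equation}\label{eq:main}
\begin{gathered}
\partial_tu+\sum_{j=1}^{d-1}A_j(x,z,u)\,\partial_ju+A_d(x,z,u)\,\partial_zu
=f(x,z,u),\\
b(x,u)|_{z=0}=0,\qquad u|_{t=0}=u_0,
\end{gathered}
\end{equation}
near the origin, with $u\in\RR^m$ and $b\in\RR^r$.

A {\it state} is a point $p=(x,z,u)$ with $z\ge0$ in a small neighborhood of
$(0,0,u_0(0))$. It is a {\it boundary state} if $z=0$ and $b(x,u)=0$. The
point $(0,0,u_0(0))$ is supposed to be one. A {\it frequency} is a vector
$\zeta=(\tau,i\eta)$ with $\re\tau>0$ and $\eta\in\RR^{d-1}$. With $A_0:=I$
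define
\[
G_j:=-A_d^{-1}A_j,\qquad G(p,\zeta):=\sum_{j=0}^{d-1}\zeta_jG_j(p),\qquad
B(p):=\partial_ub(x,u).
\]
Denote by $E^-(p,\zeta)$ the spectral subspace of $G(p,\zeta)$ for the left
half plane.

\begin{hypothesis}\label{hyp}
At every state $A_d$ is invertible and $\sum_{j=1}^d\xi_jA_j$ has real
spectrum for all $\xi\in\RR^d$. At every boundary state and every frequency,
$B(p):E^-(p,\zeta)\to\CC^r$ is bijective.
\end{hypothesis}

For constant coefficients this is the condition of Hersh \cite{He}. A growing
mode can be rescaled to grow like $e^{c|\eta|t}$, which excludes well
posedness in every Gevrey class of index $s>1$. The question is whether
Hypothesis \ref{hyp} is also sufficient when the coefficients depend on $x$,
$z$ and $u$.

The Sobolev theory asks for much more. Kreiss \cite{Kr} and Majda \cite{Ma}
require that the Lopatinski condition hold uniformly as $\re\tau\to0$ and that
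$G$ have a block structure. M\'etivier and Zumbrun \cite{MZ} allow certain
changes of multiplicity. Coulombel \cite{Co} and Coulombel--Secchi \cite{CS}
treat weakly stable fronts whose Lopatinski determinant degenerates in a
specified way. Some restriction is unavoidable, since M\'etivier \cite{Me}
found a symmetric system that satisfies the uniform Lopatinski condition and
is ill posed in Sobolev spaces.

For the Cauchy problem, Gevrey regularity removes all structural conditions.
This is due to Bronshtein \cite{Br} for linear equations and to Kajitani
\cite{Ka} for nonlinear ones. The Gevrey theory of {\it linear} mixed problems
goes back to Beals \cite{Be} and to Kajitani and Wakabayashi \cite{KW}, the
closest earlier work. To our knowledge two questions have remained open. One is
the solvability of the nonlinear problem under Hypothesis \ref{hyp} alone. The
other is the optimal Gevrey index for a given loss in the frozen problems. We
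answer both.

The class $\Gs$ consists of the functions with
$|\partial^\alpha F|\le A^{|\alpha|+1}|\alpha|!^s$ for some $A$. The equation
determines the Taylor series of $u$ at $t=0$. The datum $u_0$ is
{\it compatible} if this series satisfies the boundary condition. Definition
\ref{def:theta} calls a problem $\theta$-regular when its frozen resolvent
estimates lose at most $\theta$ derivatives.

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp} the problem is $\theta$-regular for some
$\theta\ge0$. For any such $\theta$ let
\[
1<s\le s_0:=\frac{2+\theta}{1+\theta}\,.
\]
If $A_j,f,b,u_0$ belong to $\Gs$ and $u_0$ is compatible, then \eqref{eq:main}
has a $\Gs$ solution in a neighborhood of the origin in $\{t\ge0,\ z\ge0\}$.
Any two such solutions agree near the origin.
\end{theorem}

The index cannot be raised, even for linear symmetric systems.

\begin{theorem}\label{thm:sharp}
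For each integer $\theta\ge0$ there is a $\theta$-regular linear symmetric
problem satisfying Hypothesis \ref{hyp}, with $d=2$, affine coefficients and
constant boundary conditions, that has the following property. For every
$s>s_0$ there is a compatible $u_0\in\Gs$ for which the conclusion of Theorem
\ref{thm:main} is false.
\end{theorem}

The third result concerns a hyperbolic system of conservation laws with smooth
fluxes. The standard terminology is recalled in \S\ref{sec:shock}.

\begin{theorem}\label{thm:shock}
Suppose that a noncharacteristic planar shock, and all planar shocks close to
it, are weakly stable. Then there is $s_1>1$ so that the following holds when
$1<s\le s_1$ and the fluxes are in $\Gs$. Consider a $\Gs$ front with $\Gs$
states on its two sides, whose tangent plane and states at the origin are those
of the given shock. Suppose that it satisfies the equations and the jump
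conditions to infinite order at $t=0$. Then for $t\ge0$ near the origin there
is a unique $\Gs$ shock front solution with the same Taylor series at $t=0$.
\end{theorem}

\begin{remark}\rm
The results are local, and uniqueness is asserted within $\Gs$.
Characteristic boundaries are not treated. No optimality is claimed for $s_1$.
\end{remark}

The method comes from the treatment of the Cauchy problem by Colombini,
Nishitani and Rauch \cite{CNR}. They damp the equation until the symbol $M$ is
a stable matrix, and then measure solutions with
\[
R=\int_0^\infty (e^{\sigma M})^*\,e^{\sigma M}\,d\sigma ,
\]
a formula that is insensitive to crossings of eigenvalues. The Gevrey weight
moves the coefficients to complex points. They control that by a spectral bound
for Taylor polynomials.

We apply Lyapunov's integral in $z$ instead of $t$. It shows that with damping
$\gamma$ every boundary layer has thickness $O(1/\gamma)$, with a constant
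independent of the Jordan structure. At frequency $\Lambda$ the symbol varies
by $\Lambda/\gamma$ across such a layer. The frozen inverse has norm
$\Lambda^\theta/\gamma^{1+\theta}$. The product is small when
$\gamma\gg\Lambda^{1/s_0}$, and this determines the index.

In place of the spectral bound we prove a resolvent bound for operators,
because the Lopatinski determinant is not a polynomial. The nonlinear problem
is then solved through a sequence of holomorphic problems in shrinking strips,
a device of Moser \cite{Mo}.

\section{Gevrey functions and frozen problems}

\subsection{Holomorphic approximation}

For a large parameter $k$ and constants $K\ge L\ge1$ define
\begin{equation}\label{eq:par}
\Lambda:=Lk^s,\qquad \delta:=k/\Lambda,\qquad \gamma:=Kk,\qquad
\mu:=\gamma^{1+\theta}/\Lambda^{\theta}.
\end{equation}
The restriction $s\le s_0$ is used only through the inequality
\begin{equation}\label{eq:mudelta}
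\mu\,\delta\ \ge\ (K/L)^{1+\theta}.
\end{equation}
As $k\to\infty$, both $\delta$ and $\gamma/\Lambda=K\delta$ tend to zero, and
$\mu\to\infty$. The threshold in ``$k$ large'' may depend on $K$ and $L$.

Let $F(X,z)$ be uniformly $\Gs$ on $\RR^n\times[0,\infty)$. Fix a real even
$\beta\in C_0^\infty(|\xi|<1)$ equal to $1$ for $|\xi|\le1/2$. Set
$F^k:=\beta(D_X/\lambda)F$, where $\lambda$ is the largest power of $2$ not
exceeding $\Lambda$. It is entire in $X$.

\begin{lemma}\label{lem:approx}
Fix $J\ge1$. If $L$ is large, the following hold for $k$ large. They also hold
for any fixed finite number of derivatives of $F$ in $X,z$.

{\rm(i)} $F^k$ is bounded on $|\im X|\le J\delta$, independently of $k$ and $L$.

{\rm(ii)} $|F-F^k|\le e^{-k}$ for real $X$. For $k'\ge k$,
$|F^{k'}-F^k|\le e^{-k}$ on $|\im X|\le J\delta(k')$.

{\rm(iii)} If $X=(t,y)$ and $F=0$ for $t\le0$, then $|F^k|\le e^{-k}$ when
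$\re t\le J\delta$ and $|\im X|\le J\delta$.
\end{lemma}

{\bf Proof.} Let $F_\lambda:=(\beta(D/\lambda)-\beta(2D/\lambda))F$. Inverting
the Laplacian $j$ times on the spectrum of $F_\lambda$ gives
$|F_\lambda|\le C^{j+1}(2j)!^s\lambda^{-2j}$. Hence
$|F_\lambda|\le Ce^{-2c\lambda^{1/s}}$ for real $X$. At complex points this
bound is multiplied by $e^{\lambda|\im X|}$. For $\lambda\le\Lambda$ one has
$\delta\lambda\le L^{-1/s}\lambda^{1/s}$. So for large $L$ and
$\lambda\le\Lambda$, $|F_\lambda|\le Ce^{-c\lambda^{1/s}}$ on
$|\im X|\le2nJ\delta$. Summing over dyadic $\lambda$ proves (i) and (ii), with
errors $Ce^{-c'L^{1/s}k}$.

In case (iii), $F^k$ has the size of this error at the real points with
$t\le0$. Dilate by $1/\delta$ and apply the two constants theorem, first in $t$
and then in each $y_j$. This gives the bound $Ce^{-\omega c'L^{1/s}k}$ on the
set in (iii), where $\omega>0$ depends only on $J$ and $n$. Increase $L$. \qed

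\subsection{The loss index $\theta$}

In this subsection $\gamma$ stands for $\re\tau$. A homogeneous hyperbolic
polynomial has no zero whose real part lies in its hyperbolicity cone
\cite{Ga}. For $\det(\sum_0^d\xi_jA_j)$ that cone contains
$(\gamma,0,\dots,0,\sigma)$ when $|\sigma|\,|A_d|<\gamma$. Therefore
\begin{equation}\label{eq:gap}
\lambda\in{\rm Spectrum}\,G(p,\zeta)\quad\Longrightarrow\quad
|\re\lambda|\ge\gamma/|A_d|.
\end{equation}

\begin{definition}\label{def:theta}
The problem is {\bf $\theta$-regular} if there is $C$ so that for all
frequencies
\begin{align}
|(i\lambda-G(p,\zeta))^{-1}|&\le C|\zeta|^\theta\gamma^{-1-\theta},
\label{eq:int}\\
\|v\|&\le C|\zeta|^\theta\gamma^{-1-\theta}\,\|v'-G(p,\zeta)v\|.\label{eq:bdy}
\end{align}
The first is required for all states and all real $\lambda$. The second is
required for all boundary states and all $v\in H^1(\RR_+)$ with $B(p)v(0)=0$.
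Here and below $\|\cdot\|$ is the $L^2$ norm.
\end{definition}

\begin{proposition}\label{pro:theta}
Hypothesis \ref{hyp} implies $\theta$-regularity for some $\theta$.
\end{proposition}

{\bf Proof.} Let $\mathcal S$ be the set of constant $(A_1,\dots,A_d,B)$ that
satisfy Hypothesis \ref{hyp} and for which $A_j$, $A_d^{-1}$, $B$ and
$(B|_{E^-(1,0)})^{-1}$ have norm at most $M$. It is semialgebraic. For $M$
large it contains all our frozen boundary problems.

The set $\mathcal S$ is closed. Indeed hyperbolicity passes to limits, and by
\eqref{eq:gap} $E^-$ is continuous in the matrices and the frequency, and
holomorphic in $\tau$. Consider a limit point and fix $\eta$. By Hurwitz'
theorem the set of $\tau$ where $B|_{E^-}$ is singular is both open and closed
in $\re\tau>0$. It contains no large real $\tau$, because
$E^-(\tau,i\eta)=E^-(1,i\eta/\tau)$. So it is empty.

Thus the maximum of $|(B|_{E^-(\zeta)})^{-1}|$ over $\mathcal S$, $|\zeta|=1$
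and $\re\tau\ge\sigma$ is a finite semialgebraic function of $\sigma\in(0,1]$.
Such a function is $O(\sigma^{-n})$ for some $n$ \cite[Ch.~2]{BCR}.

By dilation in $z$ it suffices to treat $|\zeta|=1$. Cramer's rule and
\eqref{eq:gap} give $|(i\lambda-G)^{-1}|\le C\gamma^{-m}(1+|\lambda|)^{-1}$.
Given $v$, extend $F:=v'-Gv$ by zero and solve $w'-Gw=F$ on $\RR$. Then
$\|w\|_{H^1}\le C\gamma^{-m}\|F\|$. Also $v-w=e^{zG}v_0$ on $\RR_+$, with
$v_0\in E^-$ and $Bv_0=-Bw(0)$. By Plancherel
$\|e^{zG}v_0\|\le C\gamma^{-m}|v_0|$. Hence
$\|v\|\le C\gamma^{-n-2m}\|F\|$. \qed

\begin{example}\label{ex:sym}
A Friedrichs symmetrizable problem satisfying Hypothesis \ref{hyp} is
$\theta$-regular if
\begin{equation}\label{eq:lop}
|v|\le C(|\zeta|/\gamma)^\theta\,|B(p)v|\qquad\mbox{for }v\in E^-(p,\zeta).
\end{equation}
\rm The argument is that of \cite{GMWZ}. Symmetry gives \eqref{eq:int}. Given
$v$, let $w\in H^1(\RR_+)$ solve $w'-Gw=v'-Gv=:F$ with vanishing incoming part
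at $z=0$. The energy identity gives
$\gamma\|w\|^2+|w(0)|^2\le C\gamma^{-1}\|F\|^2$ and
$\gamma\|v-w\|^2\le C|(v-w)(0)|^2$. Apply \eqref{eq:lop} to $(v-w)(0)$.
\end{example}

\subsection{A normal form}\label{sec:normal}

Hypothesis \ref{hyp} implies that $\partial_ub$ has rank $r$. By the inverse
function theorem in $\Gs$ \cite{Ko2} we may take the components of $b$ as the
first $r$ unknowns. The boundary condition becomes $Bu=0$ with $B=(I_r,0)$. The
frozen problems are conjugated by bounded matrices with bounded inverses, so
$\theta$ is unchanged.

By Lemma \ref{lem:CK} the Taylor series determined at the points of $t=0$
satisfy uniform $\Gs$ bounds. The Whitney extension theorem in $\Gs$
\cite{Bru} provides $u_a\in\Gs$ with these series. By compatibility
$Bu_a(x,0)$ is flat at $t=0$. Subtracting it from the first $r$ components, we
may assume $Bu_a(x,0)=0$. Take $u-u_a$ as unknown. The problem becomes
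\begin{equation}\label{eq:normal}
\begin{gathered}
\NN(u):=\partial_zu-\sum_{j<d}G_j(x,z,u)\,\partial_ju-h(x,z,u)\,u=g(x,z),\\
Bu|_{z=0}=0,\qquad u|_{t\le0}=0.
\end{gathered}
\end{equation}
Here $g$ is flat at $t=0$. Replace it by $0$ for $t<0$ and multiply it by a
$\Gs$ cutoff equal to $1$ near the origin.

In $G_j$ and $h$ replace each scalar argument $\sigma$ by $\sigma\chi(\sigma)$,
where $0\le\chi\le1$ is a $\Gs$ cutoff with small support, equal to $1$ near
$0$. This sends every point with $z\ge0$ to a state, and every point with
$z=0$, $Bu=0$ to a boundary state. Finally periodize in $y$.

From now on $x\in\XX:=\RR\times(\RR/2\pi\ZZ)^{d-1}$. The coefficients are
uniformly $\Gs$ on $\XX\times[0,\infty)\times\RR^m$. Hypothesis \ref{hyp} and
\eqref{eq:gap}--\eqref{eq:bdy} hold there with uniform constants. Denote
\[
\DD:=\{v\in H^1(\RR_+):Bv(0)=0\},\qquad
\TT_\delta:=\{x+ix':x\in\XX,\ |x'|<\delta\}.
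\]

\section{Hyperbolicity and resolvent bounds}

The next result is an operator version of \cite[Proposition 3.1]{CNR}. The
proof uses a curved analytic disc, as in the local tube theorem \cite{Ko1},
together with an almost analytic extension.

\begin{proposition}\label{pro:disp}
Let $n\ge1$, let $N\ge2n$ be an integer, and let $0<\rho\le1$. Let
$P(\sigma,\tau)=P_0(\sigma)+\tau P_1(\sigma)$ be bounded operators between two
Banach spaces, with $P_0,P_1$ bounded by $M$ in $C^{N+1}([-1,1])$. Suppose that
$P(\sigma,\tau)$ is invertible, with
\[
\|P(\sigma,\tau)^{-1}\|\le M(\re\tau)^{-n},\qquad\mbox{when }\
\re\tau\ge\rho/2,\ \ |\tau|\le4 .
\]
Then there are $c,C>0$, depending only on $M,n,N$, so that for
$0\le\beta\le c\rho$, $\re\tau_*\ge\rho$ and $|\tau_*|\le2$, the operator
$\sum_{l\le N}\partial_\sigma^lP(0,\tau_*)(i\beta)^l/l!$ has an inverse of norm
at most $C\rho^{-n}$.
\end{proposition}

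{\bf Proof.} Define
$\tilde P(\sigma+i\beta,\tau):=\sum_{l\le N}\partial_\sigma^lP(\sigma,\tau)(i\beta)^l/l!$.
Its $\bar\partial$ derivative in the first variable is $O(|\beta|^N)$. On the
half disc $D:=\{|\omega|\le1,\ \im\omega\ge0\}$ set
\[
\tau(\omega):=\tau_*-\rho/2+\rho^2/8-i\omega+\omega^2/2 .
\]
Then $\tau(i\rho/2)=\tau_*$, $|\tau(\omega)|\le4$, and
$\re\tau(\omega)\ge(\rho+|\omega|^2)/2$. For $0\le\nu\le\nu_0\le1$ define
\[
Q_\nu(\omega):=\tilde P(\nu\omega,\tau(\omega)),\qquad
\Phi_\nu(\omega):=(\omega+i\sqrt\rho\,)^{2n}\,Q_\nu(\omega)^{-1}.
\]
On the diameter, the hypothesis gives $\|\Phi_\nu\|\le2^nM$. On the arc,
$\re\tau\ge1/2$ and $Q_\nu-Q_0=O(\nu)$. So for $\nu_0$ small,
$\|\Phi_\nu\|\le C_1$ on $\partial D$.

Suppose that $Q_\nu$ is invertible throughout $D$, as is the case for $\nu=0$.
Let $S(\nu):=\max_D\|\Phi_\nu\|$. Since $N\ge2n$,
\[
\|\bar\partial\Phi_\nu\|\le
C\nu\,(\im\omega)^N\,|\omega+i\sqrt\rho\,|^{-2n}S(\nu)^2\le C\nu S(\nu)^2 .
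\]
Subtract from $\Phi_\nu$ the Cauchy transform of $\bar\partial\Phi_\nu$ and
apply the maximum principle. This gives $S(\nu)\le C_1+C_2\nu S(\nu)^2$.

Choose $\nu_0$ so that $4C_1C_2\nu_0<1$. Then $S(0)\le C_1$ and $S$ never takes
the value $2C_1$. So $S<2C_1$ as long as invertibility persists, and this bound
continues the invertibility up to $\nu_0$. Evaluate at $\omega=i\rho/2$ with
$\nu=2\beta/\rho$. \qed

\section{The Lyapunov construction}

\subsection{Lyapunov function for the normal ODE}

The constant in the next lemma does not depend on the norm of $M$ or on its
eigenvectors.

\begin{lemma}\label{lem:lyap}
Let $M$ be an $n\times n$ matrix with no eigenvalue in $|\re\lambda|<\kappa$.
Every $X\in L^2(\RR_+)$ with $X'=MX$ satisfies
$\|zX\|\le C_n\,\kappa^{-1}\|X\|$.
\end{lemma}

{\bf Proof.} Restricting to the stable subspace, assume that the spectrum lies
in $\re\lambda\le-\kappa$. With
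$R:=\int_0^\infty(e^{\sigma M})^*e^{\sigma M}d\sigma$ one has
\[
(RX(z),X(z))=\int_z^\infty|X|^2 .
\]
So $T:=e^{hM}$ is a contraction in the norm defined by $R$, for every $h>0$.
Take $h=\kappa^{-1}\log4n$. The eigenvalues of $T$ then have modulus at most
$1/(4n)$. The Cayley--Hamilton theorem expresses $T^n$ through lower powers and
gives
\[
\|T^n\|_R\le\Big(1+\frac1{4n}\Big)^n-1\le\frac12 .
\]
Therefore $\int_{jnh}^\infty|X|^2\le4^{-j}\|X\|^2$, and
$\|zX\|^2\le(nh)^2\sum_{j\ge0}(j+1)^24^{-j}\|X\|^2$. \qed

\subsection{Variation in the normal direction}

\begin{proposition}\label{pro:ode}
Let $G(z)$, $z\ge0$, be a bounded $m\times m$ matrix function with Lipschitz
constant $\Lambda$. Suppose that each $G(z)$ has no eigenvalue in
$|\re\lambda|<\kappa$, and that $|(i\lambda-G(z))^{-1}|\le1/\mu$ for real
$\lambda$. Suppose that $P_0:=\partial_z-G(0):\DD\to L^2$ is bijective with
$\|v\|\le\mu^{-1}\|P_0v\|$. There are $c,C$, depending only on $m$, so that if
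$\Lambda\le c\kappa\mu$ then $P:=\partial_z-G(z):\DD\to L^2$ is bijective and
\[
\|v\|\le C\mu^{-1}\|Pv\|.
\]
\end{proposition}

{\bf Proof. Step I. The whole line.} This step is a freezing argument of the
kind used for exponential dichotomies \cite{Cop}. Set $G(z)=G(0)$ for $z<0$.
Let $S_a$ be the inverse of $\partial_z-G(a)$ on $L^2(\RR)$.

Multiply the resolvent of $G(a)$ by the factors
$(\lambda-\lambda_j)/(\lambda+\bar\lambda_j)$, one for each eigenvalue in the
right half plane. The product is holomorphic in that half plane, so it is
bounded by $1/\mu$. Each factor has modulus at least $1/3$ on
$\re\lambda=\kappa/2$. Thus the resolvent is bounded by $3^m/\mu$ on this line,
and likewise on $\re\lambda=-\kappa/2$.

Consequently $S_a$ has norm at most $3^m/\mu$ for each of the weights
$e^{\pm\kappa z/2}$. Splitting the source at $z=a$ gives the bound $C/\mu$ for
the weight $\omega_a:=e^{-\kappa|z-a|/2}$. So for $w\in H^1(\RR)$,
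\[
\|\omega_aw\|\le
C\mu^{-1}\big(\|\omega_aPw\|+\Lambda\|(z-a)\omega_aw\|\big).
\]
Square and integrate in $a$. When $\Lambda/(\kappa\mu)$ is small the last term
is absorbed, leaving
\begin{equation}\label{eq:line}
\|w\|\le C\mu^{-1}\|Pw\|,\qquad w\in H^1(\RR).
\end{equation}

{\bf Step II. Removing the boundary layer.} Let $v\in\DD$ and $F:=Pv$. Let
$\mathcal Y$ be the space of $L^2(\RR_+)$ solutions of $Y'=-G(0)^*Y$. Let $F_1$
be the orthogonal projection of $P_0v$ on $\mathcal Y$. For $Y\in\mathcal Y$,
\[
|(P_0v,Y)|\le\|F\|\,\|Y\|+\Lambda\|v\|\,\|zY\| .
\]
Lemma \ref{lem:lyap} yields
\begin{equation}\label{eq:F1}
\|F_1\|\le\|F\|+C\Lambda\kappa^{-1}\|v\| .
\end{equation}

Let $\pi_+$ be the unstable spectral projector of $G(0)$. For $H$ supported in
$z\ge0$ one has $S_0H(0)=-\int_0^\infty e^{-zG(0)}\pi_+H\,dz$. This vanishes
when $H\perp\mathcal Y$. So $v_1:=v-S_0(P_0v-F_1)$ satisfies $v_1(0)=v(0)$ and
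$P_0v_1=F_1$ on $\RR_+$. In particular $v_1\in\DD$ and
$\|v_1\|\le\mu^{-1}\|F_1\|$.

The pair $X=(v_1,F_1/\mu)$ solves
\[
X'=\begin{pmatrix}G(0)&\mu\\0&-G(0)^*\end{pmatrix}X .
\]
A second application of Lemma \ref{lem:lyap} gives
$\|zv_1\|\le C(\kappa\mu)^{-1}\|F_1\|$.

{\bf Step III. Conclusion.} Extended by zero, $v-v_1$ is in $H^1(\RR)$, and
\[
P(v-v_1)=F-F_1+(G(z)-G(0))v_1 .
\]
So \eqref{eq:line} and Step II give $\|v\|\le C\mu^{-1}(\|F\|+\|F_1\|)$. Insert
\eqref{eq:F1} and absorb the term in $\|v\|$.

The estimate holds uniformly for the coefficients $G(\min(z,a))$, $a\ge0$. By
continuity in $a$ all these operators are bijective. A weak limit as
$a\to\infty$ shows that $P$ is onto. \qed

\subsection{Variation in the tangential directions}

Return to the parameters \eqref{eq:par} and fix an integer $N\ge2+2\theta$.
Consider
\[
\PP=\partial_z+a_d-\sum_{j<d}\Gamma_j(x,z)\big(\partial_j+a_j(x)\big)
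-\Gamma(x,z).
\]
The coefficients are holomorphic in $x\in\TT_{3\delta}$ and real for real $x$,
and $a_d$ is constant. Assume the following.

\begin{itemize}
\item[(A1)] $\Gamma_j$, $\Gamma$, their first $z$ derivatives, and
$\partial_x^\alpha\Gamma_j$ for $|\alpha|\le N+1$ are bounded by $M$.
\item[(A2)] There is a real $U(x,z)$ with $BU(x,0)=0$, and with $\partial_zU$
and $\partial_x^\alpha U$, $|\alpha|\le N+2$, bounded by $M$, so that
$|\partial_x^\alpha(\Gamma_j-G_j(x,z,U))|\le1/\Lambda$ for real $x$ and
$|\alpha|\le N$.
\item[(A3)] $\re a_0\ge\gamma$, $\ |a_0|\le\Lambda$, and
$|(a_1,\dots,a_d)|\le c_0\gamma$.
\end{itemize}

For $n\in\ZZ^d$ let $\Pi_n$ be the Fourier projection in $x$ on the cube
$\delta^{-1}(n+[0,1)^d)$. Let $\Pi:=\sum_{|n|\le k}\Pi_n$. Denote by $|v|_i$
the $H^i(\RR_+)$ norm of $v(x,\cdot)$, and set $\lr v:=|v|_2+|\nabla_xv|_2$.
These are functions of $x$. Let $\mathcal H_\delta$ be the space of holomorphic
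$F:\TT_\delta\to H^1(\RR_+)$ with
\[
\|F\|_\delta:=\sup_{|x'|<\delta}\|F(\cdot+ix')\|_{L^2(\XX;H^1)}<\infty .
\]
The Fourier transform of $F(\cdot+ix')$ is $e^{-x'\cdot\xi}\hat F(\xi)$.

\begin{proposition}\label{pro:lin}
There are $c_0,K_0>0$, depending on $M$ but not on $K,L,k$, so that the
following hold for $K\ge K_0L$ and $k$ large, with $C$ independent of $k$.

{\rm(i)} For $w\in H^1(\XX\times\RR_+)$ with $Bw|_{z=0}=0$,
\[
\|w\|\le C\mu^{-1}\|\PP w\|+2\|(I-\Pi)w\| .
\]

{\rm(ii)} There is a linear map $\EE$ from $\mathcal H_\delta$ to holomorphic
functions $\TT_\delta\to H^2\cap\DD$, preserving reality, with
\begin{gather*}
\sup_{|x'|<\delta}\|\lr{\EE F}(\cdot+ix')\|_{L^2\cap L^\infty}
\le k^C\|F\|_\delta,\\
\sup_{\TT_{\delta/2}}|\PP\EE F-F|_1\le k^Ce^{-k/4}\|F\|_\delta .
\end{gather*}
\end{proposition}

{\bf Proof. Step I. The symbol at complex points.} Let $P(x,\xi):\DD\to L^2$ be
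obtained from $\PP$ by replacing $\partial_j$ by $i\xi_j$ for $j<d$. Give $H^1$
the norm $(\|v\|^2+\Lambda^{-2}\|v'\|^2)^{1/2}$ and call this space $Y$. We
claim that
\begin{equation}\label{eq:symbol}
\|P(x,\xi)^{-1}\|_{L^2\to Y}\le C/\mu\qquad\mbox{for }x\in\TT_{3\delta},\ \
|\xi|\le\Lambda,
\end{equation}
with $C$ independent of $K,L,k$.

Fix $x$ and $\xi$. Write $a'=(a_1,\dots,a_{d-1})(x)$ and
$\eta=(\xi_1,\dots,\xi_{d-1})+\im a'$. Define $\beta\ge0$ and a real unit
vector $(e,e',e'')$ by
\[
(\im x,\ -\re a'/\Lambda,\ -a_d/\Lambda)=\beta\,(e,e',e'').
\]
For real $|\sigma|\le1$ put $p_\sigma(z):=(\re x+\sigma e,z,U(\re x+\sigma e,z))$
and consider
\[
P^\sharp(\sigma,\tau):=\Lambda^{-1}\Big[\partial_z+i\sigma\Lambda e''
-G\big(p_\sigma(z),(\Lambda\tau,\ i\eta+i\sigma\Lambda e')\big)\Big].
\]
The term $i\sigma\Lambda e''$ is removed by conjugating with a unimodular
exponential in $z$, which preserves $\DD$.

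Let $\rho:=\gamma/\Lambda$, $\re\tau\ge\rho/2$ and $|\tau|\le4$. By
\eqref{eq:gap}--\eqref{eq:bdy}, the hypotheses of Proposition \ref{pro:ode}
hold with its $(\Lambda,\kappa,\mu)$ equal to
$(C\Lambda,\ c\Lambda\re\tau,\ c\Lambda(\re\tau)^{1+\theta})$. Its smallness
condition holds because $\gamma\mu/\Lambda=K\mu\delta$ is large. Thus
$P^\sharp$ has an inverse $L^2\to Y$ of norm at most $C(\re\tau)^{-1-\theta}$.

Apply Proposition \ref{pro:disp} with $n=1+\theta$ and
$\tau_*=(i\xi_0+a_0(x))/\Lambda$. This is allowed for $c_0$ small and $K$
large, since $\beta\le(3/K+c_0)\rho$. The Taylor polynomial of $P^\sharp$ at
$i\beta$ therefore has an inverse of norm at most
$C\rho^{-1-\theta}=C\Lambda/\mu$. By (A1) and (A2) that polynomial differs from
$\Lambda^{-1}P(x,\xi)$ by $O(\rho^{N+1}+\Lambda^{-1})=o(\mu/\Lambda)$. This
proves \eqref{eq:symbol}.

{\bf Step II. Interaction of cubes.} Let $E(x)$ be an operator between Hilbert
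spaces that is holomorphic and bounded by $1$ on $\TT_\delta$. Then
\begin{equation}\label{eq:cubes}
\|\Pi_nE\,\Pi_{n'}\|\le C_d\,e^{-|n-n'|/2}.
\end{equation}
Indeed $\|e^{-x'\cdot\xi}\widehat{EF}\|\le\|e^{-x'\cdot\xi}\hat F\|$ for
$|x'|<\delta$. For $n\ne n'$ take $x'=\frac\delta2(n'-n)/|n-n'|$.

For $|n|\le k$ define $E_n(x):=P(x,n/\delta)^{-1}$ and
$\partial_j^{(n)}:=\partial_j-in_j/\delta$. Then
\[
\PP=P(x,n/\delta)-\sum_j\Gamma_j\partial_j^{(n)},\qquad
\|\partial_j^{(n)}\Pi_{n'}\|\le(1+|n-n'|)/\delta .
\]

{\bf Step III. Proof of (i).} Apply $\Pi_n$ to the identity
$w=E_n\PP w+\sum_jE_n\Gamma_j\partial_j^{(n)}w$. Using \eqref{eq:cubes} and
Young's inequality on $\ZZ^d$ gives
\[
\|\Pi w\|\le C\mu^{-1}\|\PP w\|+C(\mu\delta)^{-1}\|w\| .
\]
By \eqref{eq:mudelta} the last coefficient is at most $1/2$ when $K_0$ is large.

{\bf Step IV. Proof of (ii).} Let $\EE_0:=\sum_{|n|\le k}E_n\Pi_n$. Then
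$\PP\EE_0=\Pi-\mathcal K$, where
\[
\mathcal K:=\sum_{|n|\le k}\sum_j
\Gamma_j\big((\partial_jE_n)+E_n\partial_j^{(n)}\big)\Pi_n .
\]
On $\TT_{2\delta}$, Cauchy's inequality gives
$\|\partial_jE_n\|_{Y\to Y}\le C/(\mu\delta)$. Apply \eqref{eq:cubes} on each
translate $\XX+ix'$ with $|x'|<\delta$. It follows that $\mathcal K$ has norm
at most $C/(\mu\delta)\le1/2$ on $\mathcal H_\delta$, when $H^1$ is given the
norm of $Y$. That change of norm costs only a power of $k$.

Define $\EE:=\EE_0(I-\mathcal K)^{-1}$. By the differential equation,
$E_n:H^1\to H^2$ has norm at most $k^C$. The sum $\EE_0$ has $O(k^d)$ terms. So
the first estimate follows from the inequalities of Bernstein and Cauchy.

Next, $\PP\EE F-F=-(I-\Pi)H$ with $H:=(I-\mathcal K)^{-1}F$. Using finitely
many directions $x'$ gives $\|e^{3\delta|\xi|/4}\hat H\|\le C\|H\|_\delta$. On
the spectrum of $I-\Pi$ one has $\delta|\xi|\ge k-\sqrt d$. Fourier inversion
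and the Cauchy--Schwarz inequality give the second estimate.

Since $\PP$ is real, averaging $\EE$ with its conjugate under
$F(x)\mapsto\overline{F(\bar x)}$ makes it preserve reality. \qed

\section{Theorem \ref{thm:main}, examples and proof}

\begin{example}\rm
A symmetrizable system with the uniform Lopatinski condition satisfies
\eqref{eq:lop} with $\theta=0$. The theorem gives $1<s\le2$, whatever the
multiplicities. This class contains problems that are ill posed in Sobolev
spaces \cite{Me}.
\end{example}

\begin{example}\rm
Suppose that the system is symmetrizable and that the determinant of
$B|_{E^-}$, in orthonormal bases, has modulus at least $c\,\re\tau/|\zeta|$.
Then one can take $\theta=1$ and $1<s\le3/2$. The zeros on $\re\tau=0$ may lie
anywhere, including glancing points and crossings.
\end{example}

{\bf Proof of Theorem \ref{thm:main}.} The first assertion is Proposition
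\ref{pro:theta}. It remains to treat \eqref{eq:normal}.

\medskip
{\bf Step I. The induction.} Let $\NN^k$ be $\NN$ with $G_j,h$ replaced by
$G_j^k,h^k$, the approximation being made in $X=(x,u)$. Approximate $g$ in
$X=x$. Define $q$, $\eps$ and $\ell$ by
\[
q^{s-1}=10,\qquad \eps=\frac1{50q},\qquad \ell=\frac{8\delta}{\eps}.
\]
Fix $L$ so that Lemma \ref{lem:approx} holds with $J=100d/\eps$. By part (i) of
that lemma the bound $M$ that occurs in Step IV depends only on $G_j$ and $h$.
Fix $K\ge K_0L$ accordingly. Finally take $k_0$ large, and put $k_i:=q^ik_0$
and $T:=\ell(k_0)$. For $k_0$ large and all $k\ge k_0$,
\begin{equation}\label{eq:Tsmall}
\gamma(T+6\ell)\le\eps k/4 .
\end{equation}

Write $t_1:=\re t$. We construct holomorphic
$u_i:\TT_{\delta/2}\to H^2\cap\DD$, real for real $x$, that satisfy
\begin{align}
|\partial_x^\alpha u_i|_2&\le\sum_{1\le j\le i}e^{-2\eps k_j}\le\tfrac12
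&&\mbox{for }|\alpha|\le N+2,\label{eq:H1}\\
|u_i|_2&\le e^{-k/5}&&\mbox{for }t_1\le\ell,\label{eq:H2}\\
|\NN^k(u_i)-g^k|_1&\le e^{-k/5}&&\mbox{for }t_1\le T+\ell.\label{eq:H3}
\end{align}
Here all parameters are evaluated at $k=k_i$. For $i=0$ the zero function
works, by Lemma \ref{lem:approx}(iii).

Let $k=k_i$ and suppose that $u_-:=u_{i-1}$ is known. The preceding values of
$\delta$, $\ell$ and $k/5$ are $10\delta$, $10\ell$ and $10\eps k$. So $u_-$ is
holomorphic on $\TT_{5\delta}$. It is at most $e^{-10\eps k}$ for
$t_1\le10\ell$, and its residual is at most $e^{-10\eps k}$ for
$t_1\le T+10\ell$. Below, powers of $k$ are absorbed in the exponentials.

\medskip
{\bf Step II. Cutoffs and weight.} Define the entire functions
\[
\chi_a(t):=\frac{\sqrt k}{\ell\sqrt\pi}\int_a^\infty
e^{-k(t-\sigma)^2/\ell^2}d\sigma .
\]
For $|\im t|\le5\delta$ one has $k(\im t)^2/\ell^2\le\eps k/4$. Hence
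\begin{equation}\label{eq:cut}
\begin{split}
|\chi_a|+|\chi_a'|&\le e^{\eps k/2}\,e^{-k(a-t_1)_+^2/\ell^2},\\
|1-\chi_a|+|\chi_a'|&\le e^{\eps k/2}\,e^{-k(t_1-a)_+^2/\ell^2}.
\end{split}
\end{equation}
Set $\chi:=\chi_{5\ell}$ and $\psi:=1-\chi_{T+5\ell}$. The weight is $e^\phi$,
where
\[
\phi(t):=\gamma t-\frac{\eps k}4\log\big(1+e^{(2\ell-t)/(2\delta)}\big),\qquad
\phi'=\gamma+\frac{k/\ell}{1+e^{(t-2\ell)/(2\delta)}} .
\]
Its steep part, to the left of $2\ell$, will force the solution to vanish in
the past. For $|\im t|<3\delta$ these exponentials have positive real part.
Therefore $\re\phi'\ge\gamma$, $|\phi'|\le\Lambda$, and
\begin{equation}\label{eq:weight}
-\eps k/4\ \le\ \re\phi-\gamma t_1+k(2-t_1/\ell)_+\ \le\ 0 .
\end{equation}
From \eqref{eq:Tsmall}, \eqref{eq:cut} and \eqref{eq:weight},
$(|\psi|+|\psi'|)|e^\phi|\le e^{3\eps k/4}$. So for any $v$,
\begin{equation}\label{eq:w}
\lr{\psi e^\phi v}\le e^{\eps k}\min(1,|e^\phi|)\,\lr v .
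\end{equation}

\medskip
{\bf Step III. The approximate solution.} Let $U:=\chi u_-$. Consider
separately $t_1\le10\ell$ and $t_1\ge10\ell$. The induction hypothesis, Lemma
\ref{lem:approx}(iii), \eqref{eq:cut} and Cauchy's inequality give, on
$\TT_{4\delta}$,
\begin{equation}\label{eq:U}
|\partial_x^\alpha(U-u_-)|_2\le e^{-9\eps k}\quad(|\alpha|\le N+2),\qquad
|(1-\chi)g^k|_1\le e^{-k/2}.
\end{equation}
In particular $|\partial_x^\alpha U|_2\le1$. Since $U$ is real for real $x$,
$|\im U|\le4\sqrt d\,\delta$. Thus $(x,U+w)$ stays in the strip of Lemma
\ref{lem:approx} whenever $|w|\le\delta$.

Let $H:=\NN^k(U)-\chi g^k$. Compare it with the residual of $u_-$, using
\eqref{eq:U} and Lemma \ref{lem:approx}(ii). This gives
$|H|_1\le e^{-8\eps k}$ for $t_1\le T+10\ell$. Since $\NN^k(0)=0$, one also has
$|H|_1\le C(|\chi|+|\chi'|)$ for all $t_1$. We deduce
\begin{equation}\label{eq:source}
\|\psi e^{-\phi}H\|_\delta\le e^{-6\eps k}.
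\end{equation}
Indeed, for $2\ell\le t_1\le T+10\ell$ the function is at most $e^{-7\eps k}$.
For $t_1=(2-\sigma)\ell$ with $\sigma\ge0$ it is at most
$\exp k(2\eps+2\sigma-(3+\sigma)^2)$. For $t_1=T+(10+\sigma)\ell$ it is at most
$\exp k(2\eps-(5+\sigma)^2)$.

\medskip
{\bf Step IV. The correction.} Write
$\NN^k(U+w)=\NN^k(U)+\mathcal Lw+Q(w)$, where $\mathcal L$ is the
linearization. Since $H^1(\RR_+)$ is an algebra,
\begin{equation}\label{eq:Q}
|Q(w)-Q(\tilde w)|_1\le C\big(\lr w+\lr{\tilde w}\big)\lr{w-\tilde w}
\qquad\mbox{if }\lr w,\lr{\tilde w}\le\delta .
\end{equation}
The operator $\PP:=e^{-\phi}\mathcal Le^\phi$ satisfies (A1)--(A3), with
$\Gamma_j=G_j^k(x,z,U)$, $a_0=\phi'$ and $a_1=\dots=a_d=0$. Let $\EE$ be given
by Proposition \ref{pro:lin}. Consider the equation
\begin{equation}\label{eq:fixed}
F=-\psi e^{-\phi}H-e^{-\phi}Q(\psi e^\phi\EE F)
\end{equation}
among the real elements of the ball $\|F\|_\delta\le e^{-5\eps k}$. On this
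ball $w:=\psi e^\phi\EE F$ satisfies $\lr w\le e^{-3\eps k}\le\delta$.

In \eqref{eq:Q} estimate the first factor in $L^\infty$, using the bound $1$ in
\eqref{eq:w}. Estimate the second in $L^2$, using the bound $|e^\phi|$. The
last term of \eqref{eq:fixed} then has Lipschitz constant at most
$k^Ce^{2\eps k}e^{-5\eps k}\le1/2$. With \eqref{eq:source}, the contraction
principle gives a solution $F$.

Define $u_i:=U+w$. Then
\begin{equation}\label{eq:incr}
|u_i-u_{i-1}|_2\le2e^{-3\eps k}\qquad\mbox{on }\TT_\delta ,
\end{equation}
and Cauchy's inequality gives \eqref{eq:H1}. For $t_1\le\ell$ one has
$|\chi|\le e^{-15k}$ and $|e^\phi|\le e^{\eps k-k}$, which gives \eqref{eq:H2}.
Finally \eqref{eq:fixed} implies
\begin{align*}
\NN^k(u_i)-g^k={}&\psi e^\phi(\PP\EE F-F)-(1-\chi)g^k\\
&+(1-\psi^2)H+(1-\psi)Q(w)-\psi'e^\phi\,\Gamma_0\,\EE F .
\end{align*}
On $\TT_{\delta/2}$ the first term is at most $e^{-k/4}$ and the second at most
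$e^{-k/2}$. For $t_1\le T+\ell$ one has $|1-\psi|+|\psi'|\le e^{-15k}$, so the
second line is at most $e^{-k}$. This proves \eqref{eq:H3} and completes the
induction.

\medskip
{\bf Step V. Passage to the limit.} Recall that $1/\delta=Lk^{s-1}$. By
\eqref{eq:incr}, $u_i$ converges on $\XX$ to a function $u$ with
\[
|\partial_x^\alpha u|_2\le
\sum_i2e^{-3\eps k_i}\,\alpha!\,\big(\sqrt d\,Lk_i^{s-1}\big)^{|\alpha|}
\le C^{|\alpha|+1}|\alpha|!^s .
\]
By \eqref{eq:H2} and \eqref{eq:H3}, $u$ solves \eqref{eq:normal} for $t\le T$.
The equation shows that $u$ is smooth in $z$. Apply Lemma \ref{lem:CK} at each
point, with $z$ as the distinguished variable. It shows that $u$ is $\Gs$ in
all variables.

\medskip
{\bf Step VI. Uniqueness.} Let $u,\tilde u$ be two local $\Gs$ solutions. In
the normal form both are flat at $t=0$, so they can be extended by zero to
$t<0$. Let $U$ be $u$ times a $\Gs$ cutoff. Near the origin $w:=u-\tilde u$
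solves
\[
\mathcal Lw:=\partial_zw-\sum_jG_j(x,z,U)\partial_jw-h_1w=0,\qquad Bw|_{z=0}=0,
\]
with a bounded matrix $h_1$. Let $\Gamma_j$ be the approximation of Lemma
\ref{lem:approx} to the function $G_j(x,z,U(x,z))$, and let $\Gamma=0$. This
fixes $M$ and $c_0$. Define
\[
\varphi:=t+\frac{c_0}{2d}\Big(z+\sum_j(1-\cos y_j)\Big),\qquad
(a_0,\dots,a_d):=\gamma\nabla_{x,z}\varphi .
\]
Then (A1)--(A3) hold.

Let $\chi_0$ be a $\Gs$ cutoff with small support, equal to $1$ near the
origin. On the support of $\chi_0w$ one has $\varphi\ge0$. On the support of
$\mathcal L(\chi_0w)$ one has $\varphi\ge\sigma$ for some $\sigma>0$. The
function $W:=e^{-\gamma\varphi}\chi_0w$ therefore satisfies
\[
\|\PP W\|\le C\big(e^{-\sigma\gamma}+\|W\|+\Lambda^{-1}\|\nabla_xW\|\big).
\]

Take $k$ to be an integer. On complex discs of radius $1/K$ about points of the
support, $|e^{-\gamma\varphi}|\le e^{Ck}$. Cauchy's inequality gives
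$|\partial_j^le^{-\gamma\varphi}|\le e^{Ck}\gamma^l$ for $l\le k$. By Leibniz'
rule $\|\partial_j^kW\|\le(Ck^s)^k$ for $k$ large, with $C$ independent of $K$
and $L$. Since $|\xi|\ge\Lambda/2$ on the spectrum of $I-\Pi$,
\[
\|(I-\Pi)W\|+\|\nabla_x(I-\Pi)W\|\le\Lambda\,(C'/L)^k\le e^{-k},
\]
provided that $L$ is chosen large. Then fix $K\ge K_0L$.

Since $\|\nabla_x\Pi W\|\le2\Lambda\|W\|$ and $\mu\to\infty$, Proposition
\ref{pro:lin}(i) gives $\|W\|\le C(e^{-\sigma\gamma}+e^{-\gamma/K})$. Letting
$k\to\infty$ shows that $\chi_0w=0$ where $\varphi<\min(\sigma,1/K)$. \qed

\section{Theorem \ref{thm:sharp}, example and proof}

The example contains one block whose coupling vanishes on the boundary, in the
spirit of \cite{Me}. The other $2\theta$ blocks amplify the wave that it
reflects. The unknowns are $(v_j,w_j)$ for $0\le j\le2\theta$, and
\[
\partial_tv_j+\partial_zv_j+c_j\partial_yw_j=0,\qquad
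\partial_tw_j-\partial_zw_j+c_j\partial_yv_j=0,
\]
with $c_j=z$ for $j=0$ and $c_j=1$ for $j\ge1$. With a large constant $\kappa$
the boundary conditions are
\[
v_1=v_0,\qquad v_{j+1}=w_j\ \ (1\le j<2\theta),\qquad
v_0+\sum_{l=1}^\theta\binom\theta l w_{2l}=\kappa w_0 .
\]
For $\theta=0$ only the last one is present.

\medskip
{\bf Proof of Theorem \ref{thm:sharp}. Step I. The frozen problem.} Let
$\omega:=\sqrt{\tau^2+\eta^2}$ with $\re\omega>0$. At $z=0$ the space $E^-$ is
defined by $w_0=0$ and $w_j=\varrho v_j$ for $j\ge1$, where
\[
\varrho=\frac{-i\eta}{\tau+\omega},\qquad|\varrho|\le1,\qquad
1+\varrho^2=\frac{2\tau}{\tau+\omega}.
\]
If $V\in E^-$, then $w_j=\varrho^jv_0+O(|BV|)$ for $j\ge1$. The last boundary
condition gives $(1+\varrho^2)^\theta v_0=O(|BV|)$. Since
$|1+\varrho^2|\ge|\tau|/|\zeta|$, Hypothesis \ref{hyp} and \eqref{eq:lop} hold.

\medskip
{\bf Step II. Growing modes.} Let $\eta\ge1$, $|\tau|^2\ge\eta$ and
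$|\arg\tau|\le\pi/3$. On $0\le z\le1$ consider
\[
\tau v+v'+i\eta zw=F,\qquad\tau w-w'+i\eta zv=0 .
\]
The energy identity gives
\begin{equation}\label{eq:energy}
\re\tau\,\|(v,w)\|^2+|w(0)|^2\le|v(0)|^2+|w(1)|^2+\|F\|^2/\re\tau .
\end{equation}
So there is a unique solution with $F=0$, $v(0)=1$, $w(1)=0$. Its reflection
coefficient $\varrho_0:=w(0)$ is holomorphic in $\tau$. The functions
\[
v=e^{-\tau z},\qquad
w=-i\eta\Big(\frac z{2\tau}+\frac1{4\tau^2}\Big)e^{-\tau z}
\]
solve the system with $\|F\|\le C\eta^2|\tau|^{-7/2}$ and
$|w(1)|\le C\eta^2|\tau|^{-4}$. Applying \eqref{eq:energy} to the difference
yields
\[
\varrho_0=-\frac{i\eta}{4\tau^2}\big(1+O(\eta/|\tau|^2)\big).
\]

The full problem has a solution $e^{\tau t+i\eta y}V(z)$ on $0\le z\le1$ when
$(1+\varrho^2)^\theta=\kappa\varrho_0$. Put $\tau=\eta^{1/s_0}\sigma$ and
multiply by $4\tau^2/\eta$. As $\eta\to\infty$ the equation reads
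\[
(2\sigma)^{2+\theta}(1+o(1))=-i\kappa\big(1+O(|\sigma|^{-2})\big).
\]
For $\kappa$ large, Rouch\'e's theorem gives a root whose ratio to
$\frac12\kappa^{1/(2+\theta)}e^{-i\pi/(4+2\theta)}$ is close to $1$. Thus for
every large integer $\eta$ there is a mode with
\[
\re\tau_\eta\ge c\,\eta^{1/s_0},\qquad|\tau_\eta|\le\eta,\qquad
1\le|V_\eta(0)|\le C .
\]
By \eqref{eq:energy} and the differential equation, $|V_\eta|\le C\eta$ on
$[0,1]$. Also $|V_\eta(z+z')|\le|V_\eta(z)|e^{C\eta|z'|}$ for complex
$|z'|\le1$. Cauchy's inequality gives
$|\partial_z^nV_\eta|\le C^{n+1}\eta(\eta+n)^n$.

\medskip
{\bf Step III. Failure of the conclusion.} For $s>s_0$ the datum
\[
u_0:=\re\sum_\eta e^{-\eta^{1/s}}e^{i\eta y}V_\eta(z)
\]
is compatible, periodic in $y$, and in $\Gs$ on $0\le z\le1$. Suppose that
existence and uniqueness held at every point $(0,y,0)$. The local solutions
would patch to a periodic solution on $0\le t,z\le a$, for some $0<a<1$.

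Each Fourier coefficient solves a problem in one space dimension with speeds
$\pm1$. Its boundary conditions express the incoming components in terms of the
outgoing ones. Integration along characteristics gives uniqueness in
$t+z\le a$. So the coefficient of $e^{i\eta y}$ equals
$\frac12e^{\tau_\eta t-\eta^{1/s}}V_\eta$ there. At $z=0$ and $t>0$ this is
unbounded as $\eta\to\infty$, a contradiction. Translate a bad point to the
origin. \qed

\section{Theorem \ref{thm:shock}, definitions and proof}\label{sec:shock}

Consider $\sum_{j=0}^d\partial_{x_j}F_j(u)=0$, where $F_0(u)=u$ and
$\sum\xi_jF_j'(u)$ has real spectrum for real $\xi$. A planar shock consists of
states $u^\pm$ and a front $x_d=\sum_{j<d}w_jx_j$ that satisfy
\begin{equation}\label{eq:RH}
[F_d]-\sum_{j<d}w_j[F_j]=0,\qquad[F]:=F(u^+)-F(u^-).
\end{equation}
It is noncharacteristic if the matrices
$C^\pm:=F_d'(u^\pm)-\sum_{j<d}w_jF_j'(u^\pm)$ are invertible. Let
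$E_\pm(\zeta)$ be the stable subspace of
$\mp(C^\pm)^{-1}\sum_{j<d}\zeta_jF_j'(u^\pm)$. The shock is weakly stable
\cite{Ma} if for every frequency the map
\begin{equation}\label{eq:majda}
E_+\times E_-\times\CC\ \ni\ (v^+,v^-,\sigma)\ \mapsto\
C^+v^+-C^-v^--\sigma\sum_{j<d}\zeta_j[F_j]\ \in\ \CC^m
\end{equation}
is bijective. For gas dynamics with a general equation of state there are open
sets of shocks that are weakly but not uniformly stable \cite{Ma}.

\medskip
{\bf Proof of Theorem \ref{thm:shock}.} We turn the gradient of the front into
an interior unknown. The enlarged system has Jordan blocks, which Theorem
\ref{thm:main} permits.

For a front $x_d=\varphi(t,y)$ fix $a>0$ with $a|\partial_t\varphi(0)|<1$. Set
\[
\Phi(x,z):=\varphi(t-az,y),\qquad w:=\nabla_x\Phi,\qquad
u^\pm(x,z):=u(x,\Phi\pm z).
\]
On $z>0$ these satisfy
\begin{equation}\label{eq:big}
\begin{gathered}
\sum_{j<d}F_j'(u^\pm)\partial_ju^\pm
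+\frac{C^\pm}{\pm1-aw_0}\,\partial_zu^\pm=0,\\
a\partial_tw_0+\partial_zw_0=0,\qquad
a\partial_tw_j-\partial_zw_j=2a\,\partial_jw_0\quad(1\le j<d),
\end{gathered}
\end{equation}
with the boundary condition \eqref{eq:RH}.

This is a noncharacteristic problem of the form \eqref{eq:main} for
$(u^+,u^-,w)$. Its symbol is block diagonal with real spectrum, the $w$ block
being triangular. The stable subspace of the $w$ block is $\CC\zeta$. So
$B|_{E^-}$ is the map \eqref{eq:majda}, and the boundary states are the nearby
planar shocks. Hypothesis \ref{hyp} holds. Let $s_1$ be the corresponding index
$s_0$.

The given front and states produce a solution of \eqref{eq:big} and
\eqref{eq:RH} to infinite order at $t=0$. Their initial values are therefore
compatible. Theorem \ref{thm:main} gives an exact solution $(u^\pm,w)$.

Define $\Phi$ by $\partial_t\Phi=w_0$ and the given initial values. The
function $\partial_z\Phi+a\partial_t\Phi$ is independent of $t$ and vanishes
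initially, so it is zero. Consequently
$(a\partial_t-\partial_z)(w_j-\partial_j\Phi)=0$. This is an outgoing transport
equation with zero initial data, so $w=\nabla_x\Phi$. Undoing the change of
variables gives a shock with front $\Phi(x,0)$.

Conversely, take any $\Gs$ shock with the given Taylor series and continue its
front to $t<0$ by the given one. This yields a $\Gs$ solution of
\eqref{eq:big} and \eqref{eq:RH} with the same initial data. Uniqueness
follows. \qed

\section{Appendix. Formal solutions in Gevrey classes}

The following form of the method of majorants is classical.

\begin{lemma}\label{lem:CK}
Let $u$ be a formal power series in $X=(X_1,\dots,X_n)$ with $u(0)=0$ and
\[
\partial_nu=\sum_{j<n}C_j(X,u)\,\partial_ju+C_n(X,u).
\]
Suppose that the Taylor coefficients of degree $l$ of the $C_j$ and of
$u|_{X_n=0}$ are bounded by $A^{l+1}l!^{s-1}$. Then those of $u$ obey the same
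bound, with a constant depending only on $A$, $s$ and the dimensions.
\end{lemma}

{\bf Proof.} Form $U$ by replacing each coefficient of degree $l$ of $u$ by its
modulus divided by $(l-1)!^{s-1}$. Form $\tilde C_j$ from $C_j$ in the same
way, dividing by $l!^{s-1}$. The series $\tilde C_j$ and $U|_{X_n=0}$ converge.

Consider a monomial of degree $l$ on the right of the equation. It comes from a
monomial of degree $p$ of some $C_j$ and monomials of degrees $l_1,l_2,\dots$
of $u$, where $l=p+\sum(l_i-1)$. Hence $l!\ge p!\prod(l_i-1)!$. It follows
that, coefficient by coefficient,
\[
\partial_nU\le\sum_{j<n}\tilde C_j(X,U)\,\partial_jU+\tilde C_n(X,U).
\]
By induction on the power of $X_n$, $U$ is majorized by the solution of the
corresponding equation with the same data. That solution converges, with
uniform bounds, by the Cauchy--Kovalevskaya theorem. \qed

\end{document}
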